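\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\interior{\operatorname{Int}}
\def\Ind{\operatorname{Ind}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Strength of convergence and groupoid models]
{Strength of convergence and the non-existence of groupoid models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twisted groupoid, transformation group, Morita equivalence, $k$-times convergence, multiplicity of a representation, subhomogeneous $C^*$-algebra}
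\subjclass[2020]{22A22, 22D25, 22D30, 46L05, 46L55}

\begin{abstract}
A separable $C^*$-algebra is constructed whose irreducible representations have dimension at most two, and which is not Morita equivalent to the twisted $C^*$-algebra of any amenable second-countable locally compact Hausdorff groupoid. Nor is it Morita equivalent to a reduced twisted transformation-group $C^*$-algebra of an exact group. The groupoids need not be \'etale or principal. Since every separable Fell algebra has an amenable groupoid model, such models first fail to exist at multiplicity two.
\end{abstract}

\maketitle

\section{Introduction}
Let a locally compact group $H$ act freely on a locally compact space $X$. The crossed product $C_0(X)\times H$ has continuous trace, is a Fell algebra or has bounded trace according as the action is proper, Cartan or integrable \cite{Green1,aH1,aH2}. Archbold and an Huef \cite{AaH} made this correspondence quantitative. They identified the multiplicity numbers in the spectrum of $C_0(X)\times H$ with the strength of convergence of orbits, in the sense of \cite{AD}. Their theorem was extended to principal groupoids in \cite{HaH}.

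These results explain the multiplicities of a $C^*$-algebra which is already known to come from dynamics. We ask whether every $C^*$-algebra with finite multiplicities does so. To give the question its best chance we allow groupoids, stabilisers, twists and Morita equivalence. Thus a \emph{model} for a $C^*$-algebra $A$ is a second-countable locally compact Hausdorff groupoid $G$ with a Haar system, together with a twist $\Sigma$, such that $C^*_r(G,\Sigma)$ is Morita equivalent to $A$.

The Fell algebras are those for which every upper multiplicity $M_U(\pi)$ is $1$ \cite{A}. Every separable Fell algebra has an \'etale model, by a theorem of an Huef, Kumjian and Sims \cite{aHKS}. This is the basis of their Dixmier--Douady classification, and they point out that their method does not extend to bounded-trace algebras. Li has shown that every classifiable simple $C^*$-algebra also has an \'etale model \cite{Li}. All of these models are amenable, by \cite{T}.

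Much less is known in the other direction. Buss and Sims \cite{BS} observed that untwisted groupoid $C^*$-algebras are isomorphic to their opposites, but this says nothing about twists. Buss, Garcia and Pacheco \cite{BGP1,BGP2} recently found the first $C^*$-algebras which are not isomorphic to twisted groupoid $C^*$-algebras. Their examples, such as $B(\ell^2)$, are not separable. Moreover, they deal with general groupoids by showing that a unital groupoid algebra must come from an \'etale groupoid, and this reduction is not available for Morita equivalence.

Our main theorem applies to twisted groupoids with the following two properties.
\begin{enumerate}
\item[(E1)] For every closed invariant subset $F$ of the unit space $X$, the sequence
\[0\to C^*_r(G|_{X\setminus F},\Sigma)\to C^*_r(G,\Sigma)\to C^*_r(G|_F,\Sigma)\to 0\]
is exact.
\item[(E2)] Every isotropy group of $G$ is exact.
\end{enumerate}
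Both hold, for every twist, if $G$ is amenable or is the transformation groupoid of an exact group.

\begin{thm}\label{thm-main}
There is a separable $C^*$-algebra $A$, all of whose irreducible representations have dimension at most $2$, which has no model satisfying \textup{(E1)} and \textup{(E2)}. In particular, $A$ has no amenable model.
\end{thm}

The algebra $A$ has bounded trace, and $M_U(\pi)\leq2$ for all $\pi\in\hat A$. By \cite{aHKS}, the bound $2$ cannot be lowered.

The proof has two independent parts. The first concerns models in which the orbits correspond exactly to the irreducible representations; we call these \emph{tight}. In a tight model, multiplicity $2$ can arise from $2$-times convergence of orbits or from the stabilisers. We show, in effect, that along a connected family of representations near the limit one mechanism cannot turn into the other. This yields an algebra $A_0$ with no tight model. A general model is far from tight: it may be a single group, or have all orbits dense. In the second part we therefore enlarge $A_0$ to an algebra $A$ whose spectrum forces every model satisfying (E1) and (E2) to restrict to a tight model of $A_0$. This rests on a restriction on the topology of the dual of an exact group.

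After fixing notation in \S\ref{sec-prelim}, we prove in \S\ref{sec-tight} that $A_0$ has no tight model (Theorem~\ref{thm-tight}). The result on group duals is Proposition~\ref{prop-dual} in \S\ref{sec-dual}. We construct $A$ and prove Theorem~\ref{thm-main} in \S\ref{sec-main}, and \S\ref{sec-examples} contains two examples which illustrate the argument. A fact about semisimple groups is recorded in Appendix~\ref{appendix}.

\section{Preliminaries}\label{sec-prelim}
All groups and groupoids are second countable, locally compact and Hausdorff, and groupoids have Haar systems. The range and source maps $r,s$ and the multiplication are then open. Representations are nondegenerate, and $\K=\K(\ell^2)$.

Let $(G,\Sigma)$ be a twisted groupoid with unit space $X$, and let $B=C^*_r(G,\Sigma)$. We view $C_c(G,\Sigma)$ as a space of sections of a line bundle over $G$. The regular representation $\lambda_x$ acts on the square-integrable sections over $G_x=s^{-1}(x)$. If $\xi_x$ denotes the restriction of $\xi\in C_c(G,\Sigma)$ to $G_x$, then
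\begin{equation}\label{eq-cts}
x\mapsto\langle\lambda_x(b)\xi_x,\xi_x\rangle\quad\text{is continuous for each }b\in B.
\end{equation}
Hence $\{x:\lambda_x(b)\neq0\}$ is open; it is also invariant.

Since $C_0(X)$ acts nondegenerately by multipliers of $B$, each representation $\pi$ of $B$ has a projection-valued measure $P_\pi$ on $X$, with values in $\pi(B)''$. The projection $P_{\lambda_x}(E)$ is multiplication by $1_E\circ r$, so $P_{\lambda_x}$ is concentrated on the orbit of $x$. If $\pi$ is irreducible and $U$ is open and invariant, then $P_\pi(U)$ is $0$ or $1$. For a closed invariant set $F$ we put
\[\Omega(F)=\{\pi\in\hat B:P_\pi(X\setminus F)=0\},\]
and we call these closed subsets of $\hat B$ \emph{dynamical}. Under (E1), $\Omega(F)$ is the spectrum of $C^*_r(G|_F,\Sigma)$, and $G|_F$ again satisfies (E1).

\begin{lemma}\label{lem-dyn}
Suppose that \textup{(E1)} holds.
\begin{enumerate}
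\item Intersections and closures of unions of dynamical sets are dynamical. If $\Gamma_1$ and $\Gamma_2$ are dynamical, then so is $\overline{\Gamma_1\setminus\Gamma_2}$.
\item If $B$ is liminal and $\pi$ is an isolated point of $\Omega(F)$, then $P_\pi$ is concentrated on an orbit which is open in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The assertion about intersections is clear. For any invariant $S\subset X$, (E1) and \eqref{eq-cts} show that $\Omega(\overline S)$ is the closure of $\bigcup_{x\in S}\supp\lambda_x$. This deals with unions. Now let $\Gamma_i=\Omega(F_i)$ and $S=F_1\setminus F_2$. For $x\in S$, the representation $\lambda_x$ vanishes on the ideal of $X\setminus F_1$ and is nondegenerate on the ideal of $X\setminus F_2$. So its support lies in $\overline{\Gamma_1\setminus\Gamma_2}$. Conversely, $P_\pi(S)=1$ for $\pi\in\Gamma_1\setminus\Gamma_2$. Thus $\Omega(\overline S)=\overline{\Gamma_1\setminus\Gamma_2}$.

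(2) We may assume that $F=X$. Let $b$ be a nonzero element of the elementary ideal with spectrum $\{\pi\}$. The set $U=\{x:\lambda_x(b)\neq0\}$ is nonempty, open and invariant. For each $x\in U$, $\lambda_x$ contains $\pi$, so $P_\pi$ is concentrated on the orbit of $x$. Hence $U$ is a single orbit.
\end{proof}

We say that $(G,\Sigma)$ is \emph{tight} if each $\lambda_x$ is a multiple of an irreducible representation $q(x)$, and $q:X\to\hat B$ is onto. In that case $q$ is continuous by \eqref{eq-cts}. Its fibres are the orbits, because $P_{q(x)}$ is concentrated on the orbit of $x$.

\begin{lemma}\label{lem-tight}
If \textup{(E1)} holds and every singleton in $\hat B$ is dynamical, then $(G,\Sigma)$ is tight.
\end{lemma}
\begin{proof}
Write $\{\pi\}=\Omega(F_\pi)$. Then $F_\pi\neq\emptyset$, and $\lambda_x$ is a multiple of $\pi$ for $x\in F_\pi$. Given $x\in X$, decompose $\lambda_x$ as a direct integral of irreducible representations. For almost every component $\pi$, the measure $P_\pi$ is concentrated on the orbit of $x$. This orbit therefore meets $F_\pi$, and so $x\in F_\pi$.
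\end{proof}

\subsection*{Remark on hypotheses}
No exactness is needed in \S\ref{sec-tight}. Condition (E1) enters through the two lemmas above, and (E2) through \S\ref{sec-dual}. We do not know whether they can be removed from Theorem~\ref{thm-main}. Nor do we know whether the theorem holds for the full $C^*$-algebras of non-amenable groupoids which are not \'etale.

\section{Strength of convergence in tight models}\label{sec-tight}
Let $\D$ be the closed unit disc, and put
\[u_\theta=\begin{pmatrix}\cos(\theta/2)&\sin(\theta/2)\\ \sin(\theta/2)&-\cos(\theta/2)\end{pmatrix}.\]
The maximal abelian $*$-subalgebras (masas) of $M_2(\C)$ correspond to the pairs $\pm u$ of self-adjoint unitaries of trace zero, and so form a real projective plane. Since $u_{2\pi}=-u_0$, the loop $e^{i\theta}\mapsto C^*(u_\theta)$ is not null-homotopic. Let
\[D=\{f\in C(\D,M_2(\C)):f(e^{i\theta})\in C^*(u_\theta)\text{ for all }\theta\},\]
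and let $A_0$ be the unitisation of $\bigoplus_{n\geq1}D_n$, where each $D_n$ is a copy of $D$. The spectrum of $A_0$ consists of the clopen sets $\hat D_n$ and one further character, denoted by $\infty$.

\begin{thm}\label{thm-tight}
The $C^*$-algebra $A_0$ has no tight model.
\end{thm}

The absence of a continuous field of masas is a familiar obstruction to the existence of Cartan subalgebras in homogeneous algebras \cite{ABG,LR}. That obstruction disappears on stabilising. Here it is kept alive by the convergence of the $D_n$ to $\infty$.

For the rest of this section we suppose that $(G,\Sigma)$ is a tight model of $A_0$. After multiplying $G$ by the pair groupoid on $\N$, we may assume by \cite{BGR} that $B=A_0\otimes\K$. Then $X$ is the disjoint union of the clopen invariant sets $X_n=q^{-1}(\hat D_n)$ and the closed orbit $O=q^{-1}(\infty)$.

The first lemma says that $k$-times convergence forces multiplicity at least $k$. Its proof adapts that of \cite[Theorem~2.3]{AD} (see also \cite[Theorem~1.1]{AaH}), with density operators in place of vectors.

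\begin{lemma}\label{lem-ktimes}
Let $C\subset X$ be compact and let $V$ be a neighbourhood of $C$ in $G$.
\begin{enumerate}
\item There is an integer $m$ such that, among any $m+1$ points of $C$ in one orbit, two are joined by an arrow in $V$.
\item Let $x\in C$ be such that $q(x)$ is given by an interior point of one of the discs. If $x_i\to x$, $x_i'\to x$ and $q(x_i)=q(x_i')$, then eventually there is an arrow in $V$ from $x_i$ to $x_i'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\xi\in C_c(G,\Sigma)$ which is nonzero at every point of $C$ and satisfies $(\supp\xi)^{-1}\supp\xi\subset V$. By tightness, for each $x\in X$ there is a positive trace-class operator $d_x$ such that
\[\langle\lambda_x(b)\xi_x,\xi_x\rangle=\tr\big(d_x\,q(x)(b)\big)\qquad(b\in B).\]
We have $\tr d_x=\|\xi_x\|^2$, and $d_x$ is supported by the projection $P_{q(x)}\big(r(G_x\cap\supp\xi)\big)$. So if $x$ and $x'$ lie in one orbit and there is no arrow in $V$ from $x$ to $x'$, then $d_xd_{x'}=0$.

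(1) By \eqref{eq-cts} and compactness there are $c>0$ and a projection $e\in\K$ such that $\tr(d_x\,q(x)(1\otimes e))\geq c$ for all $x\in C$. Suppose that $x_1,\dots,x_k\in C\cap q^{-1}(\pi)$ and that no two of them are joined by an arrow in $V$. The $d_{x_j}$ are then orthogonal, so
\[kc\leq\Big\|\sum_jd_{x_j}\Big\|\tr\pi(1\otimes e)\leq2\tr(e)\max_{x\in C}\|\xi_x\|^2.\]

(2) Near $q(x)$, the algebra $B$ is a constant field of compact operators on one Hilbert space. By \eqref{eq-cts}, $\tr(d_{x_i}T)\to\tr(d_xT)$ for every compact operator $T$, and also $\tr d_{x_i}\to\tr d_x$. Hence $d_{x_i}\to d_x$ in trace norm, and likewise $d_{x_i'}\to d_x$. Since $d_x\neq0$, eventually $d_{x_i}d_{x_i'}\neq0$.
\end{proof}

Next we divide the orbits near $O$ into finitely many branches, in a way which is stable under small perturbations.

\begin{lemma}\label{lem-branches}
Let $K\subset G$ be compact. There are a compact set $C\subset X$, a compact set $L$ with $K\subset L\subset G|_C$, an open set $U\subset G$ and an integer $n$ such that:
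\begin{enumerate}
\item $\{(r(\gamma),s(\gamma)):\gamma\in L\}$ is an equivalence relation $\sim$ on $C$, with finitely many classes in each orbit;
\item $L\cap G|_{X_n}\subset U$, and $r(\gamma)\sim s(\gamma)$ for all $\gamma\in U\cap G|_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x_0\in O$, with isotropy group $S$. Choose a compact neighbourhood $C$ of $x_0$ in $X$ with $K\subset G|_C$. The map $r:G_{x_0}\to O$ is open, since $G|_O$ is transitive and second countable \cite{MRW}. So there is a compact set $N\subset G_{x_0}$ with $x_0\in N$ and $r(N)=C\cap O$. Let $W_0\subset G|_C$ be a compact symmetric set containing $K$, $C$, $N$ and a neighbourhood of the identity in $S$.

Let $G'$ be the subgroupoid generated by $W_0\cap G|_O$, and let $S'=G'\cap S$. Then $S'$ is an open subgroup of $S$. By inserting factors $\nu\nu^{-1}$ with $\nu\in N$ into words in $W_0$, we see that
\begin{equation}\label{eq-factor}
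G'=NS'N^{-1},\quad\text{and $S'$ is generated by }W_0^3\cap S.
\end{equation}
We claim that $G'$ is open in $G|_{C\cap O}$. Let $\gamma_i\to\gamma\in G'$ in $G|_{C\cap O}$, and choose $\nu_i,\nu_i'\in N$ with $\nu_i^{-1}\gamma_i\nu_i'\in S$. A subsequence of these products converges to an element of $S'$. It therefore lies eventually in $S'$, and the corresponding $\gamma_i$ lie in $G'$. This proves the claim.

The closed set $G|_{C\cap O}\setminus G'$ is disjoint from $W_0^3$. So $W_0^3$ has a symmetric, relatively compact, open neighbourhood $V$ in $G$ such that $W:=\overline V\cap G|_C$ satisfies $W\cap G|_O\subset G'$. Let $\sim$ be the equivalence relation on $C$ generated by $W$, and take $m$ from Lemma~\ref{lem-ktimes}(1). Each orbit contains at most $m$ classes. If $y_0,\dots,y_k$ is a shortest chain of points joined successively by arrows in $W$, then no two of $y_0,y_2,y_4,\dots$ are joined by an arrow in $V$. So $k\leq2m$, and (1) holds with $L=W^{2m}$.

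Let $U$ be the set of all products $\eta_1\cdots\eta_k$ with $\eta_j\in V$ and $s(\eta_j)\in\interior C$ for $j<k$. It is open. If such a product lies in $G|_C$, then all its factors lie in $W$, so its range and source are equivalent. By \eqref{eq-factor}, $L\cap G|_O\subset G'\subset U$. Thus the compact set $L\setminus U$ is covered by the disjoint open sets $G|_{X_n}$, and (2) holds for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tight}]
Let $p=1\otimes e_{11}\in B$, and choose a self-adjoint $f\in C_c(G,\Sigma)$ with $\|f-p\|<1/4$. The projection $1_{(1/2,\infty)}(f)$ is unitarily equivalent to $p$. After changing the identification of $B$ with $A_0\otimes\K$, we may therefore assume that $p\in C^*(f)$. Apply Lemma~\ref{lem-branches} with $K=\supp f$.

For $z\in\D$, let $\rho_z$ be the representation of $B$ given by evaluating $D_n$ at $z$, and write $P_z$ for $P_{\rho_z}$. The operators on the range of $\rho_z(p)$ form a fixed copy of $M_2(\C)$, in which $z\mapsto\rho_z(b)$ is continuous for $b\in pBp$. Let $C_z$ be the fibre over $z$ of the continuous map $C\cap X_n\to\hat D_n\to\D$. It lies in one orbit if $|z|<1$, and in the union of two orbits if $|z|=1$. So $C_z$ is a finite union of classes, each of which is compact.

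Since $\supp f\subset L$, the projection of any class commutes with $f$ in every regular representation, and the projection of $C$ acts as the identity on $f$. By tightness the same is true in $\rho_z$, and hence it is true with $p$ in place of $f$. Thus the operators $P_z(E)\rho_z(p)$, for the classes $E\subset C_z$, are orthogonal projections with sum $\rho_z(p)$. Let $\mathfrak A_z\subset M_2(\C)$ be their span. It is either $\C1$ or a masa. If $z=e^{i\theta}$, then the two irreducible summands of $\rho_z$ are concentrated on different orbits, and so
\begin{equation}\label{eq-boundary}
\mathfrak A_{e^{i\theta}}=C^*(u_\theta).
\end{equation}

Fix $z\in\D$, and let $E_1,\dots,E_l$ be the classes in $C_z$. Choose $g_1,\dots,g_l\in C_c(X)$ with disjoint supports such that $g_j=1$ near $E_j$. The set $C\cap X_n$ is compact and $\sim$ is closed. So for $z'$ near $z$, the sets $C_{z'}\cap g_j^{-1}(1)$ partition $C_{z'}$, and each is a union of classes. Therefore the operators
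\begin{equation}\label{eq-proj}
\rho_{z'}(pg_jp)\qquad(1\leq j\leq l)
\end{equation}
are orthogonal projections in $\mathfrak A_{z'}$ which depend continuously on $z'$. We claim that they span $\mathfrak A_{z'}$ for $z'$ near $z$. If $|z|=1$, this holds because two of them are nonzero, by \eqref{eq-boundary}.

Suppose that $|z|<1$ and that the claim fails. Then for some $j$ there are $z_i\to z$ and inequivalent points $x_i,x_i'\in C_{z_i}\cap g_j^{-1}(1)$. Passing to a subsequence, we may assume that $x_i\to x$ and $x_i'\to x'$, where $x,x'\in E_j$. Choose $\eta\in L$ from $x$ to $x'$; then $\eta\in U$. Since $s$ is open, after passing to a further subsequence there are $\eta_i\to\eta$ with $s(\eta_i)=x_i$. Choose neighbourhoods $V_1$ of $x'$ and $V_2$ of $\eta$ in $G$ with $V_1V_2\subset U$. The points $r(\eta_i)$ and $x_i'$ lie in one orbit, and both converge to $x'$. By Lemma~\ref{lem-ktimes}(2), eventually there is $\kappa_i\in V_1$ from $r(\eta_i)$ to $x_i'$. But then eventually $\kappa_i\eta_i\in U\cap G|_C$, so $x_i\sim x_i'$. This contradiction proves the claim.

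The projections \eqref{eq-proj} have locally constant rank, so $\dim\mathfrak A_z$ is locally constant on $\D$. By \eqref{eq-boundary} it equals $2$. Hence $z\mapsto\mathfrak A_z$ is a continuous map from $\D$ to the space of masas which extends the loop \eqref{eq-boundary}. This is impossible.
\end{proof}

\section{Closed subsets of the dual of an exact group}\label{sec-dual}
A twist over a group $H$ is a central extension $\tilde H$ of $H$ by $\T$. We write $\tilde N$ for the inverse image in $\tilde H$ of a subgroup $N$, and $H^0$ for the identity component of $H$.

\begin{prop}\label{prop-dual}
Suppose that $H$ is exact and that $B=C^*_r(H,\tilde H)$ is liminal. Let $Z$ be a nonempty closed subset of $\hat B$ with an open neighbourhood $\U$ such that every point of $\U\setminus Z$ is isolated in $\hat B$. Then some nonempty relatively open subset of $Z$ either is compact or admits a continuous open map into $\R$.
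\end{prop}

The proof is an induction on dimension by means of the Mackey machine, in the manner of \cite{CEN}. We use the following known facts.

\begin{enumerate}
\item[(F1)] A group $H$ is exact if and only if it acts amenably on a compact space $\Delta$ \cite{BCL}. This means that there are continuous maps $\zeta_i$ from $\Delta$ to the unit sphere of $L^2(H)$ with $\|\zeta_i(h\cdot y)-\lambda(h)\zeta_i(y)\|\to0$, uniformly for $y\in\Delta$ and for $h$ in compact sets. Exactness passes to closed subgroups \cite{KW}. It also passes to $H/N$ when $N$ is amenable: averaging the $|\zeta_i|^2$ shows that $H/N$ acts amenably on the space of $N$-invariant probability measures on $\Delta$.
\item[(F2)] Let $N$ be a closed amenable normal subgroup of an exact group $H$, with $C^*(N,\tilde N)$ of Type~I. Let $v$ be a point of its spectrum whose $H$-orbit is locally closed, and let $H_v$ be the stabiliser. Then the subquotient of $C^*_r(H,\tilde H)$ over this orbit is Morita equivalent to a reduced twisted group algebra of $H_v/N$. (See \cite{Green2}, and \cite{KW,E} for reduced crossed products.)
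\end{enumerate}

Suppose that $N$ is a closed normal subgroup with $\tilde N$ abelian. The spectrum $V$ of $C^*(N,\tilde N)$ consists of the characters of $\tilde N$ which extend the identity character of $\T$. In this section $P_\pi$ denotes the spectral measure on $V$ of $\pi|_{\tilde N}$. For a locally closed invariant set $V_1\subset V$, let $B_{V_1}$ be the subquotient of $B$ whose representations are those with $P_\pi(V_1)=1$.

\begin{lemma}\label{lem-open}
Let $H$ and $B$ be as in Proposition~\ref{prop-dual}, and let $N$ and $V_1$ be as above. Suppose that for each point of $V_1$ there are a compact neighbourhood $Q$ in $V_1$, a neighbourhood $W$ of the identity in $\tilde H$, and a bounded continuous function $t:V_1\to\R$ such that
\begin{equation}\label{eq-chart}
t\text{ is open on }\interior Q,\quad\text{and}\quad t(h\cdot v)=t(v)\text{ for }h\in W,\ v\in Q.
\end{equation}
Then every nonempty open subset $Z_0$ of the spectrum of $B_{V_1}$ contains a nonempty open set which admits a continuous open map into $\R$.
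\end{lemma}
\begin{proof}
Fix $\pi_0\in Z_0$, and take $Q$, $W$ and $t$ at a point of the support of $P_{\pi_0}$. We may assume that $W$ is open and symmetric. Choose a positive $\varphi\in C_c(\interior Q)$ with $\pi_0(\varphi)\neq0$. Choose $f=f_1^**f_1$ supported in $W$, with $f_1$ taken from an approximate identity, such that the positive element $a=\varphi f\varphi$ of $B_{V_1}$ has $\pi_0(a)\neq0$. By \eqref{eq-chart}, the multiplier $t$ commutes with $a$.

For irreducible $\pi$, let $\Lambda_\pi$ be the part of the joint spectrum of $(\pi(a),\pi(t))$ which lies in $(0,\infty)\times\R$. It is discrete because $\pi(a)$ is compact. For open $J\subset(0,\infty)\times\R$, the set $\{\pi:\Lambda_\pi\cap J\neq\emptyset\}$ is open. Hence $\{\pi\in Z_0:|\Lambda_\pi\cap J|=1\}$ is locally closed. As $J$ runs through a countable base, these sets cover the nonempty open set $\{\pi\in Z_0:\pi(a)\neq0\}$. By Baire's theorem one of them, for $J$ say, has nonempty interior $Z_1$. The unique point of $\Lambda_\pi\cap J$ depends continuously on $\pi\in Z_1$. Let $\theta(\pi)$ be its second coordinate. We shall show that $\theta:Z_1\to\R$ is open.

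Let $Z_2\subset Z_1$ be open, let $\pi\in Z_2$, and put $Q_0=\{v\in\supp\varphi:t(v)=\theta(\pi)\}$. Let $c=\psi(a,t)$, where $\psi\in C_0(J)$ is strictly positive. Choose $b=cb_1c$, with $b_1\geq0$ in the ideal with spectrum $Z_2$, such that $\pi(b)\neq0$. Then $\pi(b)P_\pi(Q_0)=\pi(b)$. An irreducible representation $\sigma$ vanishes on $b$ unless $\sigma\in Z_2$, and in that case $\sigma(tb)=\theta(\sigma)\sigma(b)$. In particular $b$ commutes with $t$. Characters of $C^*(1,b,t)$ extend to pure states, so for any representation $\rho$, any vector $\eta$ and any $\tau\in\R$,
\begin{equation}\label{eq-value}
\rho(t)\eta=\tau\eta\ \text{ and }\ \rho(b)\eta\neq0\quad\text{imply}\quad\tau\in\theta(Z_2).
\end{equation}

Write $\Ind v$ for the representation of $\tilde H$ induced from $v\in V_1$. We claim that
\begin{equation}\label{eq-regular}
(\Ind v)(b)P_{\Ind v}(Q_0)\neq0\quad\text{for some }v\in V_1.
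\end{equation}
Take $\Delta$ and $\zeta_i$ from (F1) for $H/N$. Choose a unit vector $\eta$ in the range of $\pi(b)$, and extend its state from $C^*_r(\tilde H)$ to $C(\Delta)\times_r\tilde H$. Let $(\pi',\mathcal H,\eta')$ be the GNS triple. Since $\tilde N$ acts trivially on $\Delta$, the measure $P_{\pi'}$ commutes with $C(\Delta)$. Also $P_{\pi'}(Q_0)\eta'=\eta'$, and so $P_{\pi'}(V_1)=1$ by cyclicity. The maps $\zeta_i$ define isometries $S_i:\mathcal H\to\mathcal H\otimes L^2(H/N)$. These intertwine $\pi'$ and $\pi'\otimes\lambda$ exactly on $\tilde N$, and asymptotically in norm on compact subsets of $\tilde H$. So for large $i$ the vector $S_i\eta'$ is fixed by $P_{\pi'\otimes\lambda}(Q_0)$ and is not annihilated by $b$. But $\pi'\otimes\lambda$ is induced from $\pi'|_{\tilde N}$, so it is a direct integral of representations $\Ind v$ with $v\in V_1$. This proves \eqref{eq-regular}.

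The representation $\Ind v$ acts on sections of a line bundle over $\tilde H/\tilde N$, and $P_{\Ind v}(Q_0)$ projects onto the sections supported in $\{h:h\cdot v\in Q_0\}$. Cover this set by countably many translates $Wh$ with $h\cdot v\in Q_0$. For one such $h$, the element $b$ does not annihilate all sections supported in $Wh\tilde N$. Right translation by $h$ identifies $\Ind v$ with $\Ind(h\cdot v)$. So we may assume that $v\in Q_0$ and that $(\Ind v)(b)\xi_v\neq0$ for some $\xi\in C_c(W)$, where
\[\xi_v(h)=\int_{\tilde N}\xi(hn)v(n)\,dn.\]
The function $v'\mapsto\|(\Ind v')(b)\xi_{v'}\|$ is continuous, so it is nonzero for $v'\in\interior Q$ near $v$. By \eqref{eq-chart}, $(\Ind v')(t)\xi_{v'}=t(v')\xi_{v'}$. Now \eqref{eq-value} gives $t(v')\in\theta(Z_2)$ for all these $v'$. As $t$ is open on $\interior Q$, the set $\theta(Z_2)$ is a neighbourhood of $t(v)=\theta(\pi)$.
\end{proof}

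\begin{proof}[Proof of Proposition~\ref{prop-dual}]
We begin with three observations.

(a) If the quotient of $B$ with spectrum $Z$ contains a nonzero projection, then the conclusion holds, since the support of a projection is compact and open.

(b) Let $\Phi\subset\hat B$ be locally closed, with $Z\cap\Phi$ nonempty and open in $Z$. Then $Z\cap\Phi\subset\Phi$ satisfies the hypothesis on $Z\subset\hat B$, and it suffices to prove the conclusion for $Z\cap\Phi$.

(c) If such a set $\Phi$ is the spectrum of a subquotient to which Lemma~\ref{lem-open} applies, then the conclusion holds. Indeed, the lemma shows that $\Phi$ has no isolated points. So $Z\cap\Phi=\U\cap\Phi$ is open in $\Phi$, and the lemma applies to it.

Let $K$ be the largest compact normal subgroup of $H^0$. It is normal in $H$, and $H^0/K$ is a Lie group. We use induction on $d=\dim H^0/K$. If $d=0$, then $H$ has a compact open subgroup. Hence $B$ has an approximate identity of projections, and (a) applies.

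Let $d>0$. The spectrum of $C^*(K,\tilde K)$ is discrete, and the stabilisers of its points are open. By (F2) and (b) we may replace $H$ by an open subgroup of $H/K$. So we assume that $H^0$ is a Lie group of dimension $d$ with no nontrivial compact normal subgroup.

We also note a consequence of the Gleason--Yamabe theorem. Let $\alpha$ be a continuous homomorphism from $H$ to a Lie group. There are an open subgroup $L$ and a compact normal subgroup $K_0\subset\ker\alpha$ of $L$ such that $L/K_0$ is Lie. The map $H^0\to L/K_0$ is open. So for any neighbourhood $W_0$ of the identity in $H^0$,
\begin{equation}\label{eq-local}
W_0K_0\text{ is a neighbourhood of the identity in }H,\text{ and }\alpha(W_0K_0)=\alpha(W_0).
\end{equation}

\emph{Case 1: $H^0$ is not semisimple.} The last nontrivial term of the closed derived series of its radical is a vector group which is normal in $H$. Let $N$ be a minimal nonzero $H$-invariant subspace of it. The commutator in $\tilde N$ is given by an $H$-invariant alternating form on $N$, which is nondegenerate or zero by minimality. In the first case $C^*(N,\tilde N)\cong\K$, and (F2) reduces the problem to $H/N$, where the inductive hypothesis applies.

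Otherwise $\tilde N$ is abelian, and $V$ is a real affine space on which $H$ acts affinely. Let $V'$ be the Zariski closure of $\bigcup_{\pi\in Z}\supp P_\pi$. The nonsingular points of $V'$ of top dimension form a manifold whose complement is a proper algebraic subset \cite[\S3.3]{BCR}. Let $V_1$ be the part of this manifold on which the dimension of the $H^0$-orbits is largest. Then $V_1$ is $H$-invariant, and $V'\setminus V_1$ is a proper algebraic subset of $V'$. By the choice of $V'$, the spectrum $\Phi$ of $B_{V_1}$ is as in (b).

If the $H^0$-orbits are open in $V_1$, then $B_{V_1}$ is the direct sum of the subquotients over the $H$-orbits. By (F2) and (b) we pass to a group $H_v/N$, and the inductive hypothesis applies. If not, the $H^0$-orbits form a foliation of $V_1$ of positive codimension. A transverse coordinate in a foliation chart, multiplied by a cut-off function, satisfies \eqref{eq-chart} because of \eqref{eq-local}. Now (c) applies.

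\emph{Case 2: $H^0$ is semisimple with nontrivial centre $N$.} The group $N$ is discrete, finitely generated and infinite. Since $H^0$ is perfect, $\tilde N$ is central in the inverse image of $H^0$. So $V$ is a finite union of tori of positive dimension, $H$ acts on $V$ through a Lie group of affine maps, and $H^0$ acts trivially. By \eqref{eq-local} an open subgroup acts trivially. Thus (c) applies with $V_1=V$.

\emph{Case 3: $H^0$ is semisimple with trivial centre.} Let $H'$ be its centraliser, which is totally disconnected. Since $H^0$ has finite outer automorphism group, $H_1=H^0\times H'$ is an open normal subgroup of finite index. Since $H^0$ is perfect, the inverse images of the two factors commute. Hence
\[C^*_r(H_1,\tilde H_1)=B^0\otimes B',\]
where $B^0$ and $B'$ are the reduced twisted algebras of $H^0$ and $H'$. By Lemma~\ref{lem-casimir}, $B^0$ is liminal, and the Casimir eigenvalue $\kappa$ is a continuous function on its spectrum which is open off a closed discrete set $\Lambda$. The group $H$ acts on this spectrum through $H/H_1$ and preserves $\kappa$, so we may take $\Lambda$ to be invariant.

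Each $\pi\in\hat B$ is a subrepresentation of some $\Ind_{\tilde H_1}^{\tilde H}(v\otimes v')$ with $v$ and $v'$ irreducible. Setting $\kappa(\pi)=\kappa(v)$ defines a continuous function on $\hat B$, since bounded continuous functions of $\kappa$ are central multipliers of $B$. Let $\Phi$ be the open set of those $\pi$ for which $v\notin\Lambda$. By continuity of induction, a neighbourhood of $\pi$ contains a subrepresentation of $\Ind(v_1\otimes v')$ for all $v_1$ near $v$. So $\kappa$ is open on $\Phi$. If $Z$ meets $\Phi$, we conclude as in (c). If not, let $B^0_\Lambda$ be the quotient of $B^0$ with spectrum $\Lambda$. Then $B^0_\Lambda\otimes B'$ has an approximate identity of projections, and it maps nondegenerately into the quotient of $B$ with spectrum $Z$. So (a) applies.
\end{proof}

\section{Main results}\label{sec-main}
We first build spaces for which the conclusion of Proposition~\ref{prop-dual} fails. Let $\W$ be a dendrite with a dense set of end points, such as the Wa\.zewski dendrite \cite[Chapter~X]{Nadler}. It is a compact connected metric space. Every nonempty open subset of $\W$ contains the closure of a nonempty open set $U$ with just one boundary point. An open real-valued map would have to attain both its maximum and its minimum over $\overline U$ at that point, and so would be constant on $U$. Hence no nonempty open subset of $\W$ admits a continuous open map into $\R$.

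Let $\bigvee_i\W_i$ be the compact wedge, at a point $o$, of copies of $\W$ with diameters tending to zero. Given a sequence $(y_i)$ in a space $T$, we \emph{attach $\W$ along $(y_i)$} by forming the closed subspace
\[(T\times\{o\})\cup\bigcup_i(\{y_i\}\times\W_i)\subset T\times\bigvee_i\W_i.\]
It retracts properly onto $T=T\times\{o\}$. We shall only use dense sequences which take each of their values infinitely often.

Let $T_0$ be obtained from $[0,\infty)$ in this way, and put $Y_{-1}=T_0$. Suppose that $k\geq0$ and that $T_k$ and a closed subset $Y_{k-1}$ of $T_k$ have been defined. Form $T_{k+1}$ by attaching $\W$ along a sequence $(y_i)$ in $T_k$ whose terms in $Y_{k-1}$ are dense in $Y_{k-1}$. Let $I_k$ consist of one point of $\{y_i\}\times(\W_i\setminus\{o\})$ for each $i$ with $y_i\in Y_{k-1}$, and put
\[Y_k=T_k\cup I_k.\]
These spaces are second countable, locally compact and Hausdorff. For $k\geq0$ they have the following properties.
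\begin{enumerate}
\item[(P1)] No nonempty open subset of $T_k$ is compact or admits a continuous open map into $\R$. (The space $T_k$ is connected and not compact, and the attached copies of $\W\setminus\{o\}$ are open with dense union.)
\item[(P2)] The points of $I_k$ are isolated in $Y_k$, and $\overline{I_k}=I_k\cup Y_{k-1}$.
\item[(P3)] $Y_{k-1}$ is nowhere dense in $T_k$ if $k\geq1$, whereas $Y_{-1}=T_0$.
\end{enumerate}
Let $r_k:Y_k\to[0,\infty)$ be the composite of the retractions; it is proper.

We now define $A$. Choose a sequence $(\sigma_j)_{j\geq0}$ of irreducible representations of $A_0$ which takes each of its values infinitely often and has $\sigma_{2i}=\sigma_{2i+1}$. We require it to contain a dense subset of the characters and a dense subset of the two-dimensional irreducible representations. Define homomorphisms
\[\Psi_j:C_0(\R,A_0)\to C_0(Y_j,\sigma_j(A_0)),\qquad\Psi_j(f)(y)=\sigma_j\big(f((-1)^jr_j(y))\big).\]
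Let $A$ be the $C^*$-algebra of all families $(f,(a_{j,l})_{j,l\geq0})$ such that
\[f\in C_0(\R,A_0),\quad a_{j,l}\in C_0(Y_j,\sigma_j(A_0)),\quad\|a_{j,l}-\Psi_j(f)\|\to0\text{ as }j+l\to\infty.\]
This is a split extension of $C_0(\R,A_0)$ by $\bigoplus_{j,l}C_0(Y_j,\sigma_j(A_0))$. So $A$ is separable, and its irreducible representations have dimension at most $2$. Its spectrum is the disjoint union of the closed set $\Omega_\infty=\R\times\hat A_0$ and of clopen copies of $Y_j$, one for each pair $(j,l)$.

For $Y\subset Y_j$, write $Y^{(j)}$ for the union over $l$ of the corresponding copies of $Y$ in $\hat A$. Let $R_j=(-1)^j[0,\infty)\times\{\sigma_j\}\subset\Omega_\infty$. If $Y$ is closed and contains $[0,\infty)$, then
\begin{equation}\label{eq-closure}
\overline{Y^{(j)}}=Y^{(j)}\cup R_j.
\end{equation}
Indeed, $f\in C_0(\R,A_0)$ is the first coordinate of an element of $A$ which vanishes on $Y^{(j)}$ if and only if $f$ vanishes on $R_j$.

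\begin{prop}\label{prop-force}
In any model of $A$ which satisfies \textup{(E1)} and \textup{(E2)}, each of the sets $R_j$ is dynamical.
\end{prop}
\begin{proof}
Let $B=C^*_r(G,\Sigma)$. It is liminal, and we identify $\hat B$ with $\hat A$. For a dynamical set $\Gamma=\Omega(F)$, let $\Gamma^\sharp$ consist of the $\pi\in\Gamma$ for which $P_\pi$ is concentrated on an orbit which is open in $F$. Then $\Gamma\setminus\Gamma^\sharp$ is dynamical. By Lemma~\ref{lem-dyn}(1), so are
\[\alpha(\Gamma)=\overline{\Gamma^\sharp}\setminus\Gamma^\sharp\quad\text{and}\quad\beta(\Gamma)=\overline{\Gamma^\sharp}\cap\overline{\Gamma\setminus\overline{\Gamma^\sharp}}.\]

Suppose that $\Gamma$ meets one of the clopen copies of $Y_j$ in $Y_k$, where $0\leq k\leq j$. We claim that $\Gamma^\sharp$ meets this copy in $I_k$. It contains $I_k$ by (P2) and Lemma~\ref{lem-dyn}(2). Suppose that it also meets $T_k$. Then $T_k$ meets the spectrum $\Phi$ of the ideal of $C^*_r(G|_F,\Sigma)$ given by some open orbit in $F$. By the equivalence theorem \cite{MRW,SW}, this ideal is Morita equivalent to the reduced twisted algebra of an isotropy group, which is exact by (E2). Proposition~\ref{prop-dual} applies with $Z=T_k\cap\Phi$ and $\U=Y_k\cap\Phi$. Since $Z$ is open in $T_k$, this contradicts (P1), and the claim follows.

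By (P2) and (P3), on such a copy we have
\begin{equation}\label{eq-step}
\alpha(\Gamma)=Y_{k-1},\qquad\beta(\Gamma)=\begin{cases}Y_{k-1}&\text{if }k\geq1,\\ \emptyset&\text{if }k=0.\end{cases}
\end{equation}
Define dynamical sets by $\Gamma_0=\hat A$ and $\Gamma_{i+1}=\beta(\Gamma_i)$. By \eqref{eq-step} and induction, $\Gamma_i\setminus\Omega_\infty=\bigcup_{j\geq i}(Y_{j-i})^{(j)}$. By \eqref{eq-closure}, the closed set $\Gamma_i$ contains $\bigcup_{j\geq i}R_j$, which is dense in $\Omega_\infty$. So $\Omega_\infty\subset\Gamma_i$ for all $i$, and $\Omega_\infty=\bigcap_i\Gamma_i$ is dynamical. Using \eqref{eq-step} again, we obtain
\[\alpha(\Gamma_i)\setminus\Gamma_{i+1}=(T_0)^{(i)}.\]
The closure of this set is dynamical, and by \eqref{eq-closure} it meets $\Omega_\infty$ in $R_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $(G,\Sigma)$ is a model of $A$ which satisfies (E1) and (E2). Identify $\hat A_0$ with the closed subset $\{0\}\times\hat A_0$ of $\hat A$. By Proposition~\ref{prop-force}, each set $\{\sigma_{2i}\}=R_{2i}\cap R_{2i+1}$ is dynamical. By Lemma~\ref{lem-dyn}(1), so is the closure of any subset of $\{\sigma_j:j\geq0\}$. In particular, $\hat A_0=\Omega(F)$ for some closed invariant set $F$. By (E1), the restriction of $(G,\Sigma)$ to $F$ is a model of $A_0$.

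Let $\pi\in\hat A_0$. It lies either in one of the open discs or in the closed Hausdorff set of characters. Choose a sequence of terms $\sigma_j$ which converges to $\pi$ within that set. Each tail of the sequence, together with $\pi$, is closed in $\hat A_0$ and hence dynamical. The intersection of these sets is $\{\pi\}$, so $\{\pi\}$ is dynamical. By Lemma~\ref{lem-tight}, the restriction of $(G,\Sigma)$ to $F$ is tight. This contradicts Theorem~\ref{thm-tight}.

Finally, an amenable groupoid is exact, and (E1) holds for every twist over an exact groupoid \cite{L2}. The isotropy groups of an amenable groupoid are amenable, so (E2) holds too.
\end{proof}

\begin{cor}\label{cor-main}
The $C^*$-algebra $A$ is not Morita equivalent to any of the following:
\begin{enumerate}
\item the reduced $C^*$-algebra of a twist over the transformation groupoid of $(H,X)$, where $H$ is exact (for example, almost connected or amenable);
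\item the crossed product of a separable continuous-trace $C^*$-algebra by an amenable group;
\item the full or reduced $C^*$-algebra of a twisted \'etale groupoid.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The transformation groupoid is exact \cite{L1}, so (E1) holds by \cite{L2}. Condition (E2) holds by (F1).

(2) By \cite{vEW}, such a crossed product is Morita equivalent to the algebra of a twist over a groupoid which is equivalent to the transformation groupoid of the action on the spectrum. This groupoid is amenable.

(3) In either case the reduced algebra would be nuclear. The groupoid would then be amenable by \cite{T}, and the two algebras would coincide.
\end{proof}

\section{Examples}\label{sec-examples}
The first example shows the two ways in which a tight model can produce multiplicity $2$. The second shows that a twisted model of a commutative algebra can be very far from tight.

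\begin{example}
The unitisation of $\bigoplus_{n\geq1}M_2(\C)$ has a principal \'etale model. Its unit space is the one-point compactification of $\N\times\{1,2\}$, and there is an isolated arrow from $(n,1)$ to $(n,2)$ for each $n$. These arrows tend to infinity, so the orbits converge $2$-times to the fixed point.

For another model, let $S=\Z_2\times\Z_2$ act by translation on the one-point compactification of $\N\times S$, and use the twist given by the Pauli matrices. The free orbits give copies of $M_4(\C)$ and the fixed point gives $M_2(\C)$, so the multiplicity is again $2$. Both models are tight, but in the second the groupoid is compact and no arrows tend to infinity. The role of the boundary circle in the definition of $D$ is to force the first kind of behaviour near that circle.
\end{example}

\begin{example}
Let $\R^2$ act on $\T^2$, the first coordinate by an irrational flow and the second trivially, and use the Heisenberg twist. Taking the Fourier transform in the second coordinate identifies the twisted crossed product with $C_0(\T^2\times\R)\times\R$. Here $\R$ acts diagonally, by the flow and by translation. This action is free and proper, with orbit space $\T^2$, so we have an amenable model of $C(\T^2)$. Every orbit of the model is dense, and the only dynamical sets are $\emptyset$ and $\T^2$.
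\end{example}

\appendix
\section{\ }\label{appendix}
Here we deduce from the Plancherel theorem the fact used in Case~3 of Proposition~\ref{prop-dual}.

\begin{lemma}\label{lem-casimir}
Let $S$ be a connected semisimple Lie group with trivial centre, and let $\tilde S$ be a twist over $S$. Then $C^*_r(S,\tilde S)$ is liminal. The Casimir eigenvalue is a continuous function on its spectrum, and is open on the complement of a closed discrete set.
\end{lemma}
\begin{proof}
The twisted representations are the representations of the universal cover of $S$ with a fixed central character $\zeta$. We use Harish-Chandra's Plancherel theorem, in the form given in \cite{Wolf,HW} for groups with arbitrary centre. It expresses the $\zeta$-regular representation as a direct integral of unitarily induced representations $\pi_{P,\delta,\nu}$, with a measure equivalent to Lebesgue measure in $\nu$. Here $P=MAN$ runs through finitely many cuspidal parabolic subgroups, $\delta$ runs through the relative discrete series of $M$ compatible with $\zeta$, and $\nu\in\mathfrak a^*$. Each $\pi_{P,\delta,\nu}$ has finite length, infinitesimal character $(\lambda_\delta,i\nu)$, and Casimir eigenvalue $c_\delta-|\nu|^2$. Only finitely many $\delta$ have $\lambda_\delta$ in a given bounded set. For a continuous function $f$ of compact support, $\pi_{P,\delta,\nu}(f)$ is compact and norm-continuous in $\nu$.

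The infinitesimal character is continuous on the unitary dual. So each point of the spectrum is weakly contained in a family of $\pi_{P,\delta,\nu}$ with finitely many $\delta$ and with $\nu$ in a compact set. By norm-continuity, it is a subrepresentation of one of them. In particular the algebra is liminal. The irreducible subrepresentations of the $\pi_{P,\delta,0}$ form a locally finite set $\Lambda$ of closed points. Any other point is contained in some $\pi_{P,\delta,\nu}$ with $\nu\neq0$. Each of its neighbourhoods contains a subrepresentation of $\pi_{P,\delta,t\nu}$ for all $t$ near $1$, and the values $c_\delta-t^2|\nu|^2$ fill a neighbourhood of $c_\delta-|\nu|^2$.
\end{proof}

\end{document}
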